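\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\KKK}{\mathbb{K}}
\newcommand{\LLL}{\mathbb{L}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Intrinsic volumes of Lipschitz balls via self-similarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Kabluchko and Zaporozhets [\textit{Trans.\ Amer.\ Math.\ Soc.}\ 368 (2016)]
states that the $1$-Lipschitz functions on $[0,1]$ with $f(0)=0$, and those with mean zero,
form convex subsets of $L^2[0,1]$ whose $k$-th intrinsic volumes are
$$
\frac{\pi^{k/2}}{\Gamma\left(\frac32k+1\right)}
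\quad\text{and}\quad
\frac{\pi^{(k+1)/2}}{2\Gamma\left(\frac32k+\frac32\right)}.
$$
We give a short geometric proof. Each of the two sets can be grown from a point by adding
infinitesimal segments. At every moment, the projection of the growing set along the segment
being added is a scaled copy of the second set. By Cavalieri's principle, this expresses
$V_k$ through $V_{k-1}$ and a single Beta integral. No discrete model, determinant or
Gaussian process is needed.
\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

\subsection{Intrinsic volumes}
All convex sets in this note are non-empty and bounded. Let $B_n$ be the unit ball of $\R^n$
and $\kappa_n$ its volume. Steiner's expansion
\begin{equation}\label{eq:steiner}
\Vol_n(T+rB_n)=\sum_{k=0}^n \kappa_{n-k}V_k(T)\,r^{n-k},\qquad r\geq 0,
\end{equation}
defines the \textit{intrinsic volumes} of a convex set $T\subset\R^n$; one puts $V_k(T)=0$
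for $k>n$. The functional $V_k$ is increasing under inclusion, homogeneous of degree $k$,
invariant under isometries and independent of the ambient dimension, and $V_0=1$;
see~\cite{schneider}. For a convex subset $T$ of a separable Hilbert space $H$ we follow
Sudakov~\cite{sudakov} and Chevet~\cite{chevet} and put
$$
V_k(T)=\sup\{V_k(T')\colon T'\subset T \text{ convex and finite-dimensional}\}\in[0,\infty].
$$
We write $T|E$ for the orthogonal projection of $T$ onto a closed linear subspace $E$.

\subsection{Lipschitz balls}
Let $\KKK$ consist of all $f\colon[0,1]\to\R$ such that $|f(x)-f(y)|\leq|x-y|$ for all $x,y$.
We study the following convex subsets of $L^2=L^2[0,1]$:
$$
\KKK_{BM}=\{f\in\KKK\colon f(0)=0\},\qquad
\KKK_{BB}=\left\{f\in\KKK\colon \int_0^1 f(x)\dd x=0\right\}.
$$
Their non-decreasing elements form the sets $\LLL_{BM}$ and $\LLL_{BB}$. The notation is that
of~\cite{KZ} with the superscript $\infty$ dropped. The subscripts stand for Brownian motion
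and Brownian bridge, but here they are only labels.

\subsection{Main result}
Gao and Vitale~\cite{GV} and Gao~\cite{gao} found all intrinsic volumes of the closed convex
hulls of the Wiener spiral and of its bridge version,
\begin{equation}\label{eq:spirals}
\gamma_{BM}(t)=\ind_{[0,t]}\in L^2,\qquad
\gamma_{BB}(t)=\ind_{[0,t]}-t\in L^2,\qquad t\in[0,1];
\end{equation}
see~\cite{kabluchko} for a recent derivation. The counterpart for Lipschitz balls is due to
Kabluchko and Zaporozhets~\cite[Theorem~1.4]{KZ}.

\begin{theorem}[Kabluchko and Zaporozhets]\label{theo:main}
Let $k\in\N$. Then
$$
V_k(\KKK_{BM})=\frac{\pi^{k/2}}{\Gamma\left(\frac32k+1\right)},\qquad
V_k(\KKK_{BB})=\frac{\pi^{(k+1)/2}}{2\Gamma\left(\frac32k+\frac32\right)},
$$
and $V_k(\LLL_*)=2^{-k}V_k(\KKK_*)$ for $*\in\{BM,BB\}$.
\end{theorem}

The only earlier proof we know of is the one in~\cite[Section~2]{KZ}. It first solves a
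discrete version of the problem by evaluating two families of Gram determinants. It then
compares the discrete sets, up to an error term, with parallelotopes inscribed in the
Lipschitz balls, and passes to the limit using the lower semicontinuity of $V_k$. The
resulting $k$-fold Riemann sums converge to Dirichlet integrals.

In Section~\ref{sec:proof} we replace these computations by one observation: if a Lipschitz
ball is stopped at time $t$ and projected along $\gamma_*(t)$, the result is a copy of
$t^{3/2}\KKK_{BB}$. This gives a first-order recursion in $k$ and handles both balls at once.

\subsection{Cavalieri's principle for zonoids}
The observation is turned into a recursion by the next formula, in which $0\cdot\infty=0$.

\begin{proposition}\label{prop:cavalieri}
For a continuous curve $\gamma\colon[0,1]\to H$ and $t\in[0,1]$ let
$$
Z_t=\left\{\int_0^t g(s)\gamma(s)\dd s\colon\ g\colon[0,1]\to[-1,1]\text{ measurable}\right\}.
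$$
Then, for all $k\in\N$,
\begin{equation}\label{eq:cavalieri}
V_k(Z_1)=\int_0^1 2\|\gamma(t)\|\,V_{k-1}\bigl(Z_t|\gamma(t)^\perp\bigr)\dd t.
\end{equation}
\end{proposition}

Adding one segment at a time is a classical device, and for $H=\R^n$ the proposition is a
recursive form of the known integral formula for the intrinsic volumes of a
zonoid~\cite[Section~5.3]{schneider}. We do not use that formula, and
prove~\eqref{eq:cavalieri} directly in Section~\ref{sec:cavalieri}. The view of Lipschitz
balls as limits of sums of segments is already present in~\cite{KZ}. What this note adds is
the use of self-similarity.

\section{Growing a zonoid: Proof of Proposition~\ref{prop:cavalieri}}\label{sec:cavalieri}

\subsection{Finite-dimensional facts}
We recall three standard properties of $V_k$ on convex sets $T\subset\R^n$.

\begin{itemize}
\item[(a)] \textit{For $v\in\R^n$ and $k\geq1$,
$V_k(T+[-v,v])=V_k(T)+2\|v\|\,V_{k-1}(T|v^\perp)$.}

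Indeed, for $v\neq0$, adding $[-v,v]$ lengthens each chord of $T+rB_n$ parallel to $v$ by
$2\|v\|$. So the volume grows by $2\|v\|\Vol_{n-1}((T+rB_n)|v^\perp)$, and it remains to
compare the coefficients of $r^{n-k}$.

\item[(b)] \textit{On the convex subsets of a fixed ball, $V_k$ is Lipschitz with respect to
the Hausdorff distance.}

This follows from monotonicity, since by~\eqref{eq:steiner} the difference
$V_k(T+\varepsilon B_n)-V_k(T)$ is a fixed linear combination of the terms
$\varepsilon^{k-j}V_j(T)$, $j<k$.

\item[(c)] \textit{$V_k(T|E)\leq V_k(T)$ for every linear subspace $E$.}

In fact, no linear contraction increases $V_k$; see~\cite{PP}.
\end{itemize}

\subsection{Proof of Proposition~\ref{prop:cavalieri}}
Denote the integrand in~\eqref{eq:cavalieri} by $\varphi(t)$.

\medskip\noindent
\textsc{Step 1: $\dim H<\infty$.}
The set $Z_{t+h}$ is the Minkowski sum of $Z_t$ and
$\{\int_t^{t+h}g(s)\gamma(s)\dd s\colon |g|\leq1\}$. Replacing $\gamma(s)$ by $\gamma(t)$
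turns the second summand into the segment $[-h\gamma(t),h\gamma(t)]$ and moves its points by
at most $\int_t^{t+h}\|\gamma(s)-\gamma(t)\|\dd s=o(h)$. By (b) and (a),
$$
V_k(Z_{t+h})=V_k(Z_t)+h\varphi(t)+o(h),\qquad h\downarrow0.
$$
The function $t\mapsto V_k(Z_t)$ is Lipschitz by (b) and vanishes at $0$,
so~\eqref{eq:cavalieri} follows. Note that $\varphi$ is continuous by (b), since
$\varphi(t)=V_k(Z_t+[-\gamma(t),\gamma(t)])-V_k(Z_t)$.

\medskip\noindent
\textsc{Step 2: Arbitrary $H$.}
Let $E$ run over the finite-dimensional linear subspaces of $H$. For every convex
$T\subset H$ and every $j\geq0$,
\begin{equation}\label{eq:sup}
V_j(T)=\sup_E V_j(T|E).
\end{equation}
Here ``$\leq$'' holds because a subset of $T$ which lies in $E$ also lies in $T|E$.
Conversely, $T|E$ is approximated by the polytopes it contains. Each of them is the
projection of a polytope in $T$, so ``$\geq$'' follows from (c).

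Let $P_E$ be the orthogonal projection onto $E$. Step~1, applied to the curve $P_E\gamma$ in
the space $E$, gives $V_k(Z_1|E)=\int_0^1\varphi_E(t)\dd t$ with the continuous integrand
$$
\varphi_E(t)=2\|P_E\gamma(t)\|\,V_{k-1}\bigl(Z_t|(E\cap\gamma(t)^\perp)\bigr).
$$
By (c), $\varphi_E$ increases with $E$. Taking $E=\R\gamma(t)+F$ with
$F\subset\gamma(t)^\perp$ and using~\eqref{eq:sup} in the space $\gamma(t)^\perp$, we see
that $\sup_E\varphi_E(t)=\varphi(t)$ for every $t$. Since $C[0,1]$ is separable, a countable
subfamily of the $\varphi_E$ has the same pointwise supremum, and by forming sums we can make
the corresponding subspaces increase. Hence~\eqref{eq:sup} and monotone convergence yield
$$
V_k(Z_1)=\sup_E\int_0^1\varphi_E(t)\dd t=\int_0^1\varphi(t)\dd t,
$$
which is~\eqref{eq:cavalieri}. \hfill$\Box$

\section{Self-similarity of Lipschitz balls: Proof of Theorem~\ref{theo:main}}\label{sec:proof}

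The reflection $x\mapsto1-x$ acts isometrically on $L^2$, so we may replace the condition
$f(0)=0$ in $\KKK_{BM}$ by $f(1)=0$. We do so in Steps~1 and~2.

\medskip\noindent
\textsc{Step 1: The projection.}
Fix $*\in\{BM,BB\}$ and let $\gamma=\gamma_*$ be as in~\eqref{eq:spirals}. This curve is
continuous, since $\|\gamma(t)-\gamma(s)\|^2\leq|t-s|$. The integral
$\int_0^t g(s)\gamma(s)\dd s$ is the primitive of $-g\ind_{[0,t]}$ which vanishes at $1$
(for $BM$) or has mean zero (for $BB$). Therefore
$$
Z_t=\{f\in\KKK_*\colon f\text{ is constant on }[t,1]\},\qquad Z_1=\KKK_*.
$$

Let $0<t<1$ and $f\in Z_t$. Put $f^\circ=(f-m)\ind_{[0,t]}$, where $m$ is the mean of $f$
over $[0,t]$. Then $f^\circ\perp\gamma(t)$, because $\gamma(t)$ is constant on $[0,t]$. The
difference $f-f^\circ$ is constant on each of $[0,t]$ and $(t,1]$, and it vanishes at $1$
(for $BM$) or has mean zero (for $BB$). So it is a multiple of $\gamma(t)$. Thus $f^\circ$ is
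the projection of $f$ onto $\gamma(t)^\perp$.

Up to an additive constant, the restriction of $f\in Z_t$ to $[0,t]$ is an arbitrary
$1$-Lipschitz function. So, in both cases, $Z_t|\gamma(t)^\perp$ consists of all
$1$-Lipschitz functions on $[0,t]$ with mean zero, extended by $0$. These are the functions
$x\mapsto t\,u(x/t)$ with $u\in\KKK_{BB}$. This rescaling is linear and multiplies $L^2$-norms
by $t^{3/2}$, whence
\begin{equation}\label{eq:selfsimilar}
V_{k-1}\bigl(Z_t|\gamma(t)^\perp\bigr)=t^{\frac32(k-1)}\,V_{k-1}(\KKK_{BB}).
\end{equation}

\medskip\noindent
\textsc{Step 2: The recursion.}
Write $a_k=V_k(\KKK_{BM})$ and $b_k=V_k(\KKK_{BB})$. We have $\|\gamma_{BM}(t)\|=\sqrt t$ and
$\|\gamma_{BB}(t)\|=\sqrt{t(1-t)}$, so~\eqref{eq:cavalieri} and~\eqref{eq:selfsimilar} give
\begin{align*}
a_k&=2b_{k-1}\int_0^1 t^{\frac32k-1}\dd t=\frac{4}{3k}\,b_{k-1},\\
b_k&=2b_{k-1}\int_0^1 t^{\frac32k-1}\sqrt{1-t}\dd t
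=\frac{\sqrt\pi\,\Gamma\left(\frac32k\right)}{\Gamma\left(\frac32(k+1)\right)}\,b_{k-1}.
\end{align*}
Since $b_0=1$ and $\Gamma(\frac32)=\frac12\sqrt\pi$, the second relation telescopes, and we
obtain
$$
b_k=\frac{\pi^{(k+1)/2}}{2\Gamma\left(\frac32k+\frac32\right)},\qquad
a_k=\frac4{3k}\cdot\frac{\pi^{k/2}}{2\Gamma\left(\frac32k\right)}
=\frac{\pi^{k/2}}{\Gamma\left(\frac32k+1\right)}.
$$

\medskip\noindent
\textsc{Step 3: Monotone functions.}
The conditions $0\leq f'\leq1$ and $|2f'-1|\leq1$ are equivalent. Hence $\KKK_*$ is the
translate of $2\LLL_*$ by the function $-x$ (for $BM$) or $\frac12-x$ (for $BB$), and
$V_k(\LLL_*)=2^{-k}V_k(\KKK_*)$. \hfill$\Box$

\begin{remark}
The same proof covers power weights. For $\alpha\geq0$, let $\KKK_{BB}^{(\alpha)}$ be the set
of absolutely continuous $f$ with mean zero and $|f'(x)|\leq x^\alpha$ almost everywhere.
Take $\gamma(t)=t^\alpha\gamma_{BB}(t)$. The rescaling in Step~1 becomes
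$x\mapsto t^{\alpha+1}u(x/t)$, with ratio $t^{\alpha+3/2}$, and Step~2 gives
$$
V_k\bigl(\KKK_{BB}^{(\alpha)}\bigr)
=\pi^{k/2}\prod_{j=1}^k
\frac{\Gamma\left((\alpha+\frac32)j\right)}{\Gamma\left((\alpha+\frac32)j+\frac32\right)}.
$$
\end{remark}

\begin{thebibliography}{9}

\bibitem{chevet}
S.~Chevet, \emph{Processus Gaussiens et volumes mixtes},
Z.\ Wahrscheinlichkeitstheorie verw.\ Gebiete \textbf{36} (1976), 47--65.

\bibitem{gao}
F.~Gao, \emph{The mean of a maximum likelihood estimator associated with the Brownian bridge},
Electron.\ Comm.\ Probab.\ \textbf{8} (2003), 1--5.

\bibitem{GV}
F.~Gao and R.~A.~Vitale, \emph{Intrinsic volumes of the Brownian motion body},
Discrete Comput.\ Geom.\ \textbf{26} (2001), 41--50.

\bibitem{kabluchko}
Z.~Kabluchko, \emph{Ornstein--Uhlenbeck spirals: absorption probabilities and conic intrinsic
volumes}, preprint (2026), arXiv:2610.37911.

\bibitem{KZ}
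Z.~Kabluchko and D.~Zaporozhets, \emph{Intrinsic volumes of Sobolev balls with applications to
Brownian convex hulls}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{368} (2016), 8873--8899.
Numbering as in arXiv:1404.6113.

\bibitem{PP}
G.~Paouris and P.~Pivovarov, \emph{Intrinsic volumes and linear contractions},
Proc.\ Amer.\ Math.\ Soc.\ \textbf{141} (2013), 1805--1808.

\bibitem{schneider}
R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed.,
Cambridge University Press, 2014.

\bibitem{sudakov}
V.~N.~Sudakov, \emph{Geometric problems in the theory of infinite-dimensional probability
distributions}, Trudy Mat.\ Inst.\ Steklov \textbf{141} (1976).

\end{thebibliography}

\end{document}
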